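\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Hg}{\mathbf{H}}
\newcommand{\hZ}{\widehat{\Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\so}{\mathfrak{so}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\Sp}{Sp}
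\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\GSpin}{GSpin}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\discr}{discr}

\title[Fibres of level coverings of K3 moduli]{Fibres of level coverings of K3 moduli spaces and a quantitative open image theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Valloni characterized the rational points of the Noether--Lefschetz locus of a K3 moduli space by their preimages in three coverings of large prime level. We bound the levels at which this criterion fails, and we determine the degrees of all the preimages. The product of the exceptional primes is at most a constant times $(d\max(1,h,\log d))^7$, where $d$ is the degree of the ground field and $h$ is the height. For two types of Hodge group, the statement on degrees also requires an unramified prime of good reduction. These results follow from a quantitative open image theorem for K3 surfaces.
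\end{abstract}

\maketitle

\section{Introduction}

Fix an even hyperbolic lattice $L$, and write $\F_L$ for the moduli space over $\Q$ of $L$-quasipolarized K3 surfaces $(X,\iota)$. The Noether--Lefschetz locus $\F_L^{nl}$ is where $\iota(L)\neq\NS(X)$. For each prime $p\nmid 2\discr(L)$, Valloni \cite{Val} constructs three coverings $\pi_p^\bullet\colon\F_L^\bullet(p)\to\F_L$, with $\bullet\in\{+,-,0\}$. A point above $(X,\iota)$ is given by a non-zero vector $v\in\iota(L)^\perp\otimes\FF_p$ of prescribed square (Lemma \ref{fibres}). His main theorem says that a rational point in a suitable open subset lies in $\F_L^{nl}$ exactly when it has preimages of bounded degree for all large $p$.

That theorem does not say how large $p$ must be, nor how the fibres decompose over an arbitrary point. We address both questions.

Let $X$ be a K3 surface over a number field $K\subset\overline\Q\subset\C$ of degree $d$. Let $\rho$ be its geometric Picard number and $T$ its transcendental lattice, and put
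\[
V=T_\Q,\qquad \cO=\End_{\mathrm{Hdg}}(T),\qquad E=\cO_\Q,\qquad m=\dim_EV .
\]
By \cite{Zar}, $E$ is a totally real or a CM field. We call these the real case and the CM case, and we write $F$ for the maximal totally real subfield. The Hodge group $\Hg$ of $V$ is the identity component of the group of $E$-linear isometries. In the real case $m\geq3$ \cite{vG}. Let $h(X)$ be the stable Faltings height of the Kuga--Satake variety, which does not depend on the polarization, and set
\[
\Xi=d\cdot\max(1,h(X),\log d).
\]
We call a prime $p$ \emph{good} if it is unramified in $K$ and $X$ has good reduction at all places above it. No hypothesis of this kind will be needed when
\begin{equation}\tag{$*$}\label{star}
\text{$E$ is totally real and $m\neq5$,\quad or\quad $E$ is CM and $m$ is even.}
\end{equation}
A point of $\F_L$ is \emph{Hodge generic} if it is outside $\F_L^{nl}$ and $E=\Q$. In the three theorems below, $C$ is an absolute constant, which we have not computed.

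\begin{thm}\label{main}
Let $(X,\iota)$ be defined over $K$, with moduli point $x\in\F_L(K)$. There is an even positive integer $N\leq C\,\Xi^7$ such that the following holds for every prime $p\nmid N\discr(L)$.
\begin{enumerate}
\item The point $x$ lies in $\F_L^{nl}$ if and only if one of the three fibres over $x$ has a point of degree at most $25901$ over $K$.
\item Let $x$ be Hodge generic. If $\rank(L)=17$, assume that $p$ is good. Then each fibre is a single closed point, except that the fibre of $\pi_p^0$ may consist of two when $\rank(L)=19$.
\item Assume that $p$ is good, or that \eqref{star} holds and $m\geq3$. Then the point $x'$ above $x$ given by any vector $v$ satisfies
\[
C^{-1}\,|\Hg(\FF_p)v|\leq[K(x'):K]\leq C\,|\Hg(\FF_p)v| .
\]
\end{enumerate}
\end{thm}

Here $\Hg$ acts trivially on the N\'eron--Severi lattice. Its orbits are described by Witt's theorem, and the largest have size about $p^{22-\rho-[F:\Q]}$. A fibre has about $p^{21-\rank(L)}$ geometric points. So the fibres can be far from irreducible even outside $\F_L^{nl}$, namely when $F\neq\Q$.

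Theorem \ref{main} comes from a statement about Galois images. For a finite group $\Gamma$, let $\Gamma^+$ be the subgroup generated by the elements of order $p$. Thus $\Hg(\FF_p)^+$ is a product of groups $\Omega_m$, $\SL_m$ or $\mathrm{SU}_m$ over the residue fields of $F$ at $p$.

\begin{thm}\label{image}
For every K3 surface $X/K$ there is a positive integer $N\leq C\,\Xi^7$ with the following properties.
\begin{enumerate}
\item If $p\nmid N$, then $p\nmid\discr(T)\discr(\cO)$. Moreover $T/pT$ is a semisimple $G_K$-module, and all its endomorphisms come from $\cO$.
\item If $p\nmid N$, and if $p$ is good or \eqref{star} holds, then the image of $G_K$ in $\OO(T/pT)$ contains $\Hg(\FF_p)^+$. For good $p$ in the CM case, it contains $\Hg(\FF_p)$.
\item Suppose that $E=\Q$, and that $\rho=19$ or $6\neq\rho\leq13$. Then every prime factor of $N$ is at most $C\,\Xi^2$.
\end{enumerate}
\end{thm}

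Because we bound the product of the exceptional primes, there is always a prime $p\nmid N$ of size $O(\log 2\Xi)$. For Hodge generic points we can also treat all levels at once, with an unspecified exponent.

\begin{thm}\label{adelic}
Assume that $E=\Q$ and $\rho\neq17$. Then the image of $G_K$ in $\OO(T\otimes\hZ)$ contains a subgroup of index at most $(2\Xi)^C$ of $\SO(T\otimes\hZ)$.
\end{thm}

The qualitative open image theorem for K3 surfaces is due to Cadoret and Moonen \cite{CM}, and it is the input used in \cite{Val}. For elliptic curves, bounds in terms of the degree and the height were proved by Masser and W\"ustholz \cite{MW} and by Lombardo \cite{Lom1}. The exponent $2$ in Theorem \ref{image}(3) equals that of the elliptic isogeny theorem of Gaudron and R\'emond \cite{GR1}. Lombardo also treated abelian surfaces \cite{Lom2}. For general abelian varieties, Zywina \cite{Zyw}, building on \cite{Ser,Win}, gives a threshold with an unspecified exponent, which also involves the norm of an auxiliary place.

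The Kuga--Satake variety has dimension $2^{19}$, so a direct use of isogeny estimates gives enormous exponents. We use instead the fact, essentially contained in \cite{GR2}, that the \emph{root} discriminant of the order generated by the Galois image is $O(\Xi)$. We then show that a deficient image modulo $p$ misses a fixed proportion of the relevant subalgebra of the Clifford algebra. Each exceptional prime therefore contributes at least $p^{1/6}$ to the root discriminant.

All our results are unconditional. They depend on the height, whereas the conjectures of Shafarevich and V\'arilly-Alvarado \cite{VA} predict that Theorem \ref{main}(1) should not. We return to this in Section \ref{final}.

\section{Coverings and Kuga--Satake varieties}

From now on, \emph{bounded} means bounded by an absolute constant. Finite subgroups of $\GL_n(\Z)$ with $n$ bounded have bounded order, because they inject into $\GL_n(\FF_3)$.

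\subsection{The fibres}
Put $a_+=1$ and $a_0=0$, and let $a_-\in\FF_p$ be a non-square. For $x=(X,\iota)$, let $T_x=\iota(L)^\perp$. Let $\Aut(x)$ be the finite group of Hodge isometries of $H^2(X_\C,\Z(1))$ which fix $\iota(L)$ pointwise.

\begin{lemma}\label{fibres}
The geometric fibre of $\pi_p^\bullet$ over $x$ is
\[
\{v\in T_x/pT_x:\ v\neq0,\ (v,v)=a_\bullet\}/\Aut(x).
\]
If $(X,\iota)$ is defined over $K$, then $G_K$ acts on it through $H^2(\overline X,\mu_p)$.
\end{lemma}

\begin{proof}
We use the double quotient description in \cite[\S\S2--3]{Val}. Let $P=T_x\otimes\Z_p$. The covering replaces the level group $\OO(P)$ by the stable orthogonal group of $P'=\{t\in P:(t,v)\equiv0\bmod p\}$, where $v\in P$ is primitive and $(v,v)\equiv a_\bullet$.

We have $P'^\vee=P+\Z_pv/p$. So a stable isometry of $P'$ preserves $P$ and fixes $v$ modulo $p$. Conversely, let $g\in\OO(P)$ satisfy $gv=v+pu$. Then $((g-1)t,v)\equiv0$ for $t\in P$, and $2(u,v)=-p(u,u)$, so $g$ acts trivially on $P'^\vee/P'$. Hence the new level group is the stabilizer of $v\bmod p$. Witt's theorem gives the orbit of $v$. The Galois action is the one which defines the $\Q$-structure of the covering.
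\end{proof}

\subsection{The Kuga--Satake variety}
We write $C^+$ for even Clifford algebras and $\mathrm{Cl}$ for full ones. The following uniform form of the Kuga--Satake construction goes back to \cite{OS,She}.

\begin{prop}\label{KS}
There are a Galois extension $K_1/K$ of bounded degree and a principally polarized abelian variety $A/K_1$ of fixed dimension with the following properties.
\begin{enumerate}
\item The height $h_F(A)$ is a fixed multiple of $h(X)$.
\item The algebra $C^+(V)$ acts faithfully on $H_1(A_\C,\Q)$, and $C^+(T)$ is the set of its elements which preserve $H_1(A_\C,\Z)$. The Mumford--Tate group of $A$ is the preimage of $\Hg$ in $\GSpin(V)$.
\item The group $G_{K_1}$ acts on each Tate module through $\GSpin(V)(\Q_p)$. This action lifts the one on $V\otimes\Q_p$, and its spinor norm is the cyclotomic character.
\item The group $G_{K_1}$ acts trivially on $\NS(\overline X)$ and $\End(\overline A)$, and commutes with $E$.
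\end{enumerate}
\end{prop}

\begin{proof}
After a bounded extension, $G_K$ acts trivially on $\NS(\overline X)$. Let $P$ be the primitive lattice of a primitive polarization. It embeds primitively in $\Lambda=U^2\oplus E_8(-1)^3$, whatever the degree \cite[\S4]{OS}.

The period map goes from a double cover of the moduli stack to the Shimura stack of $\SO(\Lambda)$. It is defined over $\Q$ and is compatible with the \'etale local systems \cite{Riz,MP}. The Shimura variety of $\GSpin(\Lambda)$ of level $3$ is finite \'etale over this stack. It carries an abelian scheme with homology $\mathrm{Cl}(\Lambda)$. Lifting the period point, we get an abelian variety $A_0$ over a bounded extension which satisfies (2) and (3).

The module $\mathrm{Cl}(\Lambda)$ is free over $C^+(P)$, so $A_{0,\C}$ is a power of the usual Kuga--Satake variety. It is also free over $\mathrm{Cl}(T)$, so the height does not depend on $P$. Put $A=(A_0\times A_0^\vee)^4$, which is principally polarized by Zarhin's trick. Property (2) persists, because adjunction for the polarization of $A_0$ induces the main anti-involution of $C^+(T)$.

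The elements of $E$ are Hodge tensors on $A$. They are therefore absolute Hodge \cite{Del}, and Galois acts on $E$ by field automorphisms. A further bounded extension gives (4).
\end{proof}

\section{Orders containing the Galois image}

We need the period theorem of Masser and W\"ustholz in the following form.

\begin{thm}[{\cite[Th\'eor\`eme 1.2]{GR1}}]\label{period}
Let $B$ be a polarized abelian variety of dimension $g$ over a number field $K\subset\C$ of degree $d$. Let $0\neq\omega\in H_1(B_\C,\Z)$, and let $B_\omega$ be the smallest abelian subvariety of $B_\C$ whose homology contains $\omega$. Then, for the degree and the norm given by the polarization,
\[
(\deg B_\omega)^{1/\dim B_\omega}\leq c(g)\,d\,\|\omega\|^2\max\bigl(1,h_F(B),\log(d\|\omega\|^2)\bigr).
\]
\end{thm}

In this section, $A/K$ is any principally polarized abelian variety of dimension $g$ whose endomorphisms are all defined over $K$. Implied constants depend only on $g$. Put $\Xi_A=d\max(1,h_F(A),\log d)$ and $M=H_1(A_\C,\Z)$.

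Let $D\subset\End(M_\Q)$ be the commutant of $\End(A)$. It is the algebra spanned by the Mumford--Tate group. Put $\delta=\dim D$ and $R_0=D\cap\End(M)$, so that $G_K$ acts through $R_0\otimes\hZ$. We take discriminants for the form $\tr(uw)$, the trace being that on $M$.

The next proposition and the idea of its proof are due to Gaudron and R\'emond \cite{GR2}. We include the argument because the exact exponent matters to us.

\begin{prop}\label{root}
Let $R\subset R_0$ be an order of $D$ such that $R\otimes\hZ$ contains the image of $G_K$. Then $|\discr(R)|^{1/\delta}\ll\Xi_A$.
\end{prop}

\begin{proof}
Put $\Delta=|\discr(R)|$. Call a quantity \emph{moderate} if it is at most $(2\Delta\Xi_A)^{O(1)}$.

Let $J\in D_\R$ be the complex structure. Let $u^\dagger$ be the adjoint of $u$ for the symplectic form. The adjoint for the Euclidean norm is $u^*=J^{-1}u^\dagger J$. The involution $\dagger$ preserves $R_0$, so $*$ preserves $D_\R$. Hence $R$ has covolume $\Delta^{1/2}$ for the norm $|u|^2=\tr(uu^*)$.

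By Theorem \ref{period}, every non-zero $\lambda\in M$ has $\|\lambda\|^2\gg1/\Xi_A$. As $M$ has covolume $1$, Minkowski's second theorem gives a basis $\lambda_1,\dots,\lambda_{2g}$ of moderate norm. So $1/|u|$ is moderate for all non-zero $u\in R_0$. By Minkowski's theorem again, the covering radius $\varrho$ of $R_0$ is moderate.

Let $B=D_\R/R$, with complex structure given by left multiplication by $J$. The map $u\mapsto(u\lambda_i)_i$ identifies $B_0=D_\R/R_0$ with an abelian subvariety of $A^{2g}$ of moderate degree. It is defined over $K$, since all endomorphisms are. The sublattice $R\otimes\hZ$ of its Tate module is Galois stable, so $B$ is defined over $K$, and so are its polarizations.

If $B_0'$ is the orthogonal complement of $B_0$, the isogeny $B\times B_0'\to A^{2g}$ has moderate degree. An isogeny of degree $n$ changes the Faltings height by at most $\frac12\log n$, and $h_F(B_0')\geq-O(1)$. Therefore
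\begin{equation}\label{hB}
h_F(B)\leq2g\,h_F(A)+O(\log(2\Delta\Xi_A)).
\end{equation}

Now put $t=2\varrho$. Choose $b\in R_0$ with $|b-tJ^{-1}|\leq\varrho$, and let $a=b-b^\dagger$. Then $|aJ-2t|\leq t$. The form $\psi(u,w)=\tr(uaw^\dagger)$ is alternating, integral on $R$ and $J$-invariant. Since $\psi(Ju,u)=\tr(u\,aJ\,u^*)$, we have
\[
t|u|^2\leq\psi(Ju,u)\leq3t|u|^2 .
\]
So $\psi$ polarizes $B$. As $\dim B=\delta/2$, we get $(\deg B)^{1/\dim B}\geq t\Delta^{1/\delta}$.

The period $\omega=1\in R$ has $\|\omega\|^2\leq6gt$. Rational Hodge substructures of $D$ are left ideals, so $B_\omega=B$. Theorem \ref{period} and \eqref{hB} give
\[
\Delta^{1/\delta}\ll\Xi_A+d\log(2\Delta\Xi_A).
\]
Since $d\log(2\Xi_A)\ll\Xi_A$, this implies $\Delta^{1/\delta}\ll\Xi_A$.
\end{proof}

Let $\delta_p$ and $\delta_p^{ss}$ be the dimensions of the images of $\FF_p[G_K]$ in $\End(A[p])$ and in $\End(A[p]^{ss})$. Define the \emph{defect}
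\[
\epsilon_p(K)=\max\bigl(1-\delta_p^{ss}/\delta,\ 2(1-\delta_p/\delta)\bigr).
\]
It does not decrease when $K$ is enlarged.

\begin{cor}\label{defect}
For every finite set $\Sigma$ of primes, $\prod_{p\in\Sigma}p^{\epsilon_p(K)}\ll\Xi_A$.
\end{cor}

\begin{proof}
Let $R$ consist of the elements of $R_0$ which act on $A[p]$ as an element of $\FF_p[G_K]$, for every $p\in\Sigma$. The ring $R_0/pR_0$ acts faithfully on $A[p]$. So $p^{\delta-\delta_p}$ divides $[R_0:R]$, and its square divides $\discr(R)$.

The kernel of $R/pR\to\End(A[p]^{ss})$ has dimension $\delta-\delta_p^{ss}$ and lies in the radical of the trace form modulo $p$. So $p^{\delta-\delta_p^{ss}}$ also divides $\discr(R)$. Now apply Proposition \ref{root}.
\end{proof}

\section{Subgroups of the Hodge group}\label{groups}

Let $k$ be an algebraically closed field whose characteristic is zero or exceeds a suitable absolute constant. In this section, $V$ and $\Hg$ denote the split forms over $k$. Thus $V=\bigoplus_\sigma W_\sigma$, with one summand of dimension $m$ for each embedding of $E$. We group these summands into an orthogonal sum $V=\bigoplus_iV_i$ indexed by the embeddings of $F$. Then $\Hg=\prod_i\Hg_i$, where
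\[
V_i=W_i,\ \ \Hg_i=\SO(W_i)\qquad\text{or}\qquad V_i=W_i\oplus W_i^\vee,\ \ \Hg_i=\GL(W_i).
\]
We have $m\leq21$ in the first case and $m\leq10$ in the second.

For a subgroup $\Gamma$ of a special orthogonal group, consider the subalgebra of $C^+$ spanned by its preimage in $\GSpin$. Let $\delta(\Gamma)$ be its dimension and $\delta^{ss}(\Gamma)$ the dimension of its quotient by the radical. Both increase with $\Gamma$. We have
\[
\delta(\SO_m)=2^{m-1},\qquad\delta(\GL_m)=\sum_j\binom mj^2=\binom{2m}m .
\]
The second formula holds because the spin module of $W\oplus W^\vee$ is $\bigoplus_j\wedge^jW$. The even Clifford algebras of orthogonal summands commute and generate their tensor product, so $\delta$ is multiplicative on products.

Put $\delta=\delta(\Hg)$. By Proposition \ref{KS}(2), this is the number $\delta$ of the previous section for the variety $A$. To bound $\delta(\Gamma)/\delta$ or $\delta^{ss}(\Gamma)/\delta$, it suffices to bound the same ratio for the projection of $\Gamma$ to one or two of the factors $\Hg_i$.

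\subsection{Reducible subgroups}

\begin{lemma}\label{reducible}
Let $\Gamma\subset\Hg(k)$. Suppose that one of the $\Gamma$-modules $W_\sigma$ is reducible, or that two of them are isomorphic. Then $\delta^{ss}(\Gamma')\leq\frac56\delta$ for a Zariski closed subgroup $\Gamma'\subset\Gamma$ of index at most $2$. If $E=\Q$ and $m\notin\{4,6,8\}$, one can replace $\frac56$ by $\frac12$.
\end{lemma}

\begin{proof}
A parabolic subgroup has the same $\delta^{ss}$ as its Levi factor. Also, for $a,b\geq1$, the three middle terms of Vandermonde's identity give
\begin{equation}\label{vandermonde}
\binom{2a}a\binom{2b}b\leq\frac23\binom{2a+2b}{a+b}.
\end{equation}

Suppose that $W_i$ is reducible. In the CM case we get a parabolic with Levi factor $\GL_a\times\GL_b$, and \eqref{vandermonde} applies. In the real case, a minimal stable subspace is non-degenerate or totally isotropic. Unless it is isotropic of dimension $m/2$, we reduce to $\SO_a\times\SO_{m-a}$, by passing to index $2$ or to a Levi factor. The ratio is then $\frac12$. Otherwise the Levi factor is $\GL_a$ with $m=2a$. The ratio $\binom{2a}a/2^{2a-1}$ is at most $\frac34$ for $a\geq2$, and at most $\frac12$ for $a\geq5$.

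Now let all the $W_\sigma$ be irreducible. Suppose that $W_i$ is isomorphic to $W_j$ or $W_j^\vee$, with $i\neq j$. Then the projection of $\Gamma$ to $\Hg_i\times\Hg_j$ is diagonal for a suitable isometry $V_i\cong V_j$. Its preimage spans only symmetric tensors. With $n=\delta(\Hg_i)\geq2$, the ratio is at most $(n+1)/2n\leq\frac34$.

There remains the CM case with $W_i\cong W_i^\vee$. A subgroup of index at most $2$ has determinant $1$ on $W_i$, and for it $\wedge^jW_i\cong\wedge^{m-j}W_i$. If $m$ is odd, the ratio is at most $\frac12$. If $m$ is even, it is at most $\frac12+\frac12\binom m{m/2}^2/\binom{2m}m\leq\frac56$, by \eqref{vandermonde}.
\end{proof}

\subsection{Irreducible subgroups}
Let $Z$ be the identity component of the centre of $\Hg$. It is trivial in the real case.

\begin{lemma}\label{irreducible}
Assume \eqref{star}. Let $S\subsetneq\Hg^{der}$ be a connected semisimple subgroup whose Lie algebra is irreducible on every $W_\sigma$. Then $\delta(SZ)\leq\frac{11}{12}\delta$. If $E=\Q$, $m\geq9$ and $m\neq16$, one can replace $\frac{11}{12}$ by $\frac34$. If $E=\Q$ and $m=3$, there is no such $S$.
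\end{lemma}

\begin{proof}
In positive characteristic, irreducibility of the Lie algebra forces the highest weights to be restricted, by Steinberg's theorem. Their coordinates are then less than $m$. This leaves finitely many possibilities. In large characteristic, the modules below therefore decompose as they do over $\C$, and we may take $k=\C$. Let $S_i$ be the image of $S$ in $\Hg_i$.

We repeatedly use the following remark. If a module splits into stable pieces of dimensions $n_j$, then the group spans an algebra of dimension at most $\sum n_j^2\leq(\max n_j)\sum n_j$ on it.

\emph{Real case, with $S_i\neq\Hg_i$ for some $i$.} Put $\eta=\delta(S_i)/2^{m-1}$. If $S_i$ is simple, Weyl's dimension formula and $m\leq21$ leave the following pairs $(S_i,m)$:
\begin{gather*}
(A_2,8),\ (A_3,15),\ (A_3,20),\ (B_2,10),\ (B_2,14),\\
(G_2,14),\ (B_3,21),\ (C_3,14),\ (C_3,21);\\
(A_1,2j+1)\text{ with }j\geq3,\quad(G_2,7),\quad(B_3,8),\quad(B_4,16).
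\end{gather*}
The pair $(A_1,5)$ is excluded by \eqref{star}.

In the first two rows, the zero weight has multiplicity at least $2$. So a maximal torus of $S_i$ lies in $\SO_{m-2}$. For $m$ even, the two half-spin modules then have the same character. For $m$ odd, the character of the spin module is divisible by $2$, and hence so are all multiplicities. In both cases $\eta\leq\frac12$.

For $(A_1,2j+1)$, the spin module has dimension $2^j$ and highest weight $j(j+1)/2$. So $\eta\leq\frac78$ for $j=3$, and $\eta\leq\frac{11}{16}$ for $j\geq4$.

If $S_i$ is not simple, then $W_i$ is a tensor product. Since $\SO_4=\Sp_2\otimes\Sp_2$, the group $S_i$ lies in $\SO_3\otimes\SO_b$ with $3\leq b\leq7$, in $\Sp_2\otimes\Sp_{2b}$ with $2\leq b\leq5$, or in $\Sp_4\otimes\Sp_4$. In the first case, each spin or half-spin module restricts on $\Spin_3$ to a multiple of $(\C^2)^{\otimes b}$. Its isotypic components are stable, and each has at most $\frac9{16}$ of the total dimension. So $\eta\leq\frac9{16}$.

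The other groups are listed in the table. The first two rows are classical. The others are isotropy representations of symmetric pairs of equal rank, and are given by Parthasarathy's formula \cite[Lemma 2.2]{Par}.
\[
\begin{array}{l|c|l|c}
\text{group}&m&\text{spin module, or the half-spin modules}&\eta\leq\\ \hline
G_2&7&7+1&25/32\\
\Spin_7&8&7+1;\quad8&57/64\\
\Spin_9&16&84+44;\quad128&4/5\\
\Sp_2\otimes\Sp_4&8&5+3;\quad8&49/64\\
\Sp_2\otimes\Sp_6&12&18+14;\quad28+4&2/3\\
\Sp_2\otimes\Sp_8&16&81+42+5;\quad96+32&3/4\\
\Sp_2\otimes\Sp_{10}&20&330+132+50;\quad330+176+6&2/3\\
\Sp_4\otimes\Sp_4&16&50+50+14+14;\quad64+64&1/2
\end{array}
\]
This proves in particular the assertions about $E=\Q$.

\emph{Real case, with $S_i=\Hg_i$ for all $i$.} As $S\neq\Hg$, some simple factor of $S$ acts non-trivially on two summands $W_i,W_j$. If $m\neq4,8$, every automorphism of $\so_m$ preserves the standard module. So $W_i\cong W_j$, and the ratio is at most $\frac34$, as in Lemma \ref{reducible}.

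For $m=4$ or $8$, consider the four tensor products of a half-spin module of $W_i$ with one of $W_j$. If $m=8$, each splits as $56+8$ or $35+28+1$, and the ratio is at most $\frac78$. If $m=4$, one of them splits as $3+1$, and the ratio is at most $\frac{58}{64}$.

\emph{CM case, with $S_i\neq\SL(W_i)$ for some $i$.} Then $m\in\{4,6,8,10\}$. The module $W_i$ is self-dual, or a tensor product, or one of four further representations. The table gives a group containing $S_i$ and the decomposition of $\wedge^{m/2}W_i$ under it.
\[
\begin{array}{l|l}
\SO_m&\text{two pieces of equal dimension}\\
\Sp_4;\ \Sp_6&5+1;\quad14+6\\
\Sp_8;\ \Sp_{10}&42+27+1;\quad132+110+10\\
\SL_2\otimes\SL_b,\ b=3,4,5&16+4;\quad45+20+5;\quad150+96+6\\
\Sym^2\SL_3&10+10\\
\Sym^2\SL_4,\ \wedge^2\SL_5&126+126\\
\Sym^3\SL_3&\text{pieces of dimension at most }90
\end{array}
\]
For the last row, note that every highest weight $(a,b)$ has $a+b\leq7$. In all cases the group spans at most $\frac34$ of $\End(\wedge^{m/2}W_i)$. Since $\binom m{m/2}^2>\frac13\binom{2m}m$ for $m\leq10$, the ratio is at most $\frac{11}{12}$.

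\emph{CM case, with $S_i=\SL(W_i)$ for all $i$.} After possibly exchanging $W_j$ and $W_j^\vee$, we have $W_i\cong W_j$ as $S$-modules for some $i\neq j$. Put $n_a=\binom ma$. Each $\wedge^aW_i\otimes\wedge^aW_j$ splits into its symmetric and alternating parts. This lowers the dimension of the span by at least $\sum_a(n_a^4-n_a^2)/2$. For $m=2,4,6,8,10$ this exceeds $\frac1{12}\binom{2m}m^2$.
\end{proof}

\section{Proofs}

We first recall the structure of subgroups of $\GL_r(\FF_p)$, following \cite{Nor,Ser}.

\begin{lemma}\label{nori}
There is an absolute constant $c_1$ with the following property. Let $p>c_1$ and $r\leq21$, and let $\Gamma\subset\GL_r(\FF_p)$ act semisimply. Let $S$ be the algebraic group generated by the subgroups $t\mapsto\exp(t\log u)$, for $u\in\Gamma$ of order $p$. Then $S$ is semisimple, its Lie algebra $\fs$ is spanned by the $\log u$, and $\Gamma^+=S(\FF_p)^+$. Moreover, there is an abelian subgroup $\Gamma_0\subset\Gamma$ centralizing $S$ with $[\Gamma:\Gamma^+\Gamma_0]\leq c_1$.
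\end{lemma}

\begin{proof}
The statements on $\fs$ and $\Gamma^+$ are Nori's theorem \cite{Nor}. The groups $S$ and $\Gamma^+$ have the same invariant subspaces, and $\Gamma^+$ acts semisimply by Clifford's theorem. So $S$ is reductive. It is semisimple because unipotent subgroups generate it.

The image of $\Gamma^+$ has bounded index in $\Aut(S)(\FF_p)$. Hence $\Gamma^+$ and the centralizer of $S$ in $\Gamma$ generate a subgroup of bounded index. This centralizer has order prime to $p$, and Jordan's theorem provides $\Gamma_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{image}]
Take $K_1$ and $A$ from Proposition \ref{KS}. Fix an absolute constant $c\geq\max(c_1,25901\,|\GL_{22}(\FF_3)|)$. We consider primes $p>p_0$, with $p_0$ absolute and large, and put $k=\overline\FF_p$.

In each eigenspace of $E$ on $V\otimes\overline\Q_p$, choose a $G_{K_1}$-stable lattice, in such a way that their sum is self-dual. In the CM case, take dual lattices in conjugate eigenspaces. In the real case, work over a finite extension of $\Q_p$ with uniformizer $\varpi$, and take a maximal integral stable lattice $P$. Then $\varpi P^\vee\subset P$, so $P+\sqrt\varpi P^\vee$ is self-dual.

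Reduction gives $G_{K_1}$-modules $W_\sigma$ over $k$, as in Section \ref{groups}. A subgroup of bounded index acts through $\Hg(k)$. The representation on the Tate module of $A$ takes values in the group $\GSpin$ of our self-dual lattice. By Brauer--Nesbitt, $A[p]\otimes k$ and $C^+(\bigoplus W_\sigma)$ have the same simple constituents.

Call $p$ \emph{degenerate} if, over some extension of $K_1$ of degree at most $c$, the $W_\sigma$ fail to be irreducible and pairwise non-isomorphic. By Lemma \ref{reducible}, a degenerate prime has defect at least $\frac16$ over a bounded extension of $K_1$.

\emph{Step 1: non-degenerate primes satisfy (1).} Let $B\subset\End(T\otimes\Z_p)$ be the $\Z_p$-algebra generated by $G_{K_1}$. By Burnside's theorem and Nakayama's lemma, $B\otimes\overline\Z_p=\prod_\sigma\mathrm{M}_m(\overline\Z_p)$. So the centre of $B$ is an \'etale order of $E\otimes\Q_p$. It preserves $T\otimes\Z_p$ and is maximal, so it equals $\cO\otimes\Z_p$.

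Hence $p\nmid\discr(\cO)$ and $T\otimes k\cong\bigoplus W_\sigma$. Thus $T/pT$ is a semisimple $G_{K_1}$-module with commutant $\cO/p\cO$. It is semisimple over $K$ too, as $p>[K_1:K]$.

The group $G_{K_1}$ acts trivially on $T^\vee/T\cong\NS(\overline X)^\vee/\NS(\overline X)$. No $W_\sigma$ is trivial, since each has dimension at least $3$ or is not self-dual. So $p\nmid\discr(T)$.

\emph{Step 2: the integer $N$.} Let $p$ be non-degenerate, and apply Lemma \ref{nori} to the image $\Gamma$ of $G_{K_1}$. Then $S\subset\Hg^{der}$. The group $\Gamma^+\Gamma_0$ is irreducible on each $W_\sigma$. So $\Gamma_0$ acts there by scalars, and $\fs$ acts irreducibly. In particular, a subgroup of bounded index of $\Gamma$ lies in $SZ$.

Suppose that \eqref{star} holds and $S\neq\Hg^{der}$. Galois acts on $A[p]$ through $C^+(T/pT)$. By Lemma \ref{irreducible}, we have $\delta_p\leq\frac{11}{12}\delta$ over a bounded extension. The defect is again at least $\frac16$.

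Let $\Sigma$ consist of these primes and the degenerate ones. Each $p\in\Sigma$ has defect at least $\frac16$ over an extension of $K_1$ of degree at most $c'$, where $c'$ is absolute and does not depend on $p_0$. For a finite subset $\Sigma'\subset\Sigma$, apply Corollary \ref{defect} over the compositum of these extensions. An extension of degree $n$ multiplies $\Xi$ by at most $n^2$, so
\[
\prod_{p\in\Sigma'}p^{1/6}\ll(c')^{2|\Sigma'|}\,\Xi .
\]
Take $p_0\geq(c')^{84}$. Then $\prod_{p\in\Sigma'}p^{1/7}\ll\Xi$, so $\Sigma$ is finite. Let $N$ be the product of the primes in $\Sigma$ and the primes up to $p_0$. Then $N\ll\Xi^7$.

This proves (1), and it proves the first assertion of (2) under \eqref{star}. In the situation of (3), both lemmas give defect at least $\frac12$. Corollary \ref{defect} for a single prime then gives $p\ll\Xi^2$.

\emph{Step 3: good primes.} Let $p\nmid N$ be good. We combine Serre's use of tame inertia \cite{Ser} with the idea of Zarhin's computation of $\Hg$ \cite{Zar}. Let $\fp$ be a prime of $F$ above $p$. Embed $F$ in $\overline\Q$ by its action on $H^{2,0}$. Choose a place of $\overline\Q$ inducing $\fp$, with inertia group $I\subset G_K$.

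The $I$-module $V\otimes\Q_p$ is crystalline, with Hodge--Tate weights $1,0,\dots,0,-1$. Its endomorphism submodule $E\otimes\Q_p$ is crystalline with finite image, so $I$ commutes with $E$. The $p$-adic comparison isomorphism respects Hodge tensors on $A$ \cite{Bla}. Hence the weights $\pm1$ occur in the $\fp$-component.

We use the description of tame inertia in \cite[Th\'eor\`eme 5.3]{FL}, which applies because $p$ is unramified in $K$. For $f$ sufficiently divisible, it gives a semisimple element $s$ in the image of $I$ whose eigenvalues on $T\otimes k$ are
\[
\zeta^{\,a_{u,0}+a_{u,1}p+\dots+a_{u,f-1}p^{f-1}}\qquad(1\leq u\leq\rank T).
\]
Here $\zeta$ generates $\FF_{p^f}^\times$, and for each $j$ the multiset $\{a_{u,j}\}_u$ is that of the Hodge--Tate weights. The same holds on the component of each prime of $F$.

Let $\mu_j$ be the cocharacter with weights $a_{u,j}$ on an eigenbasis of $s$. As $p>5$, an exponent modulo $p^f-1$ has at most one expansion with digits in $[-2,2]$. It follows that $\mu_j$ fixes each endomorphism or bilinear form fixed by $s$, and preserves each $s$-stable subspace of $\End(T\otimes k)$. So $\mu_j$ takes values in $\Hg$ and normalizes $\fs$. Its weights show that it lies in a single factor $\Hg_i$ above $\fp$. On $W_i$ it has weights $(1,0,\dots,0,-1)$ in the real case. In the CM case it has weights $(1,0,\dots,0)$, after possibly exchanging $W_i$ with its dual.

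Grade $\fs$ and $\fh=\mathrm{Lie}\,\Hg$ over $k$ by $\mu_0$. The degrees are $-1,0,1$. Let $w\in W_i$ span the line of weight $1$. By irreducibility and the Poincar\'e--Birkhoff--Witt theorem, $w$ generates $W_i$ under $\fs_{-1}$. So $\fs_{-1}w$ is the whole zero weight space of $W_i$. But $\xi\mapsto\xi w$ is a bijection from $\fh_{-1}$ to that space. Hence $\fs_{-1}=\fh_{-1}$, and dually $\fs_1=\fh_1$.

These two spaces generate $\mathrm{Lie}\,\Hg_i^{der}$. Since $\fs$ is defined over $\FF_p$, it contains all the factors above $\fp$. As $\fp$ was arbitrary, $S=\Hg^{der}$ and $\Gamma\supset\Hg(\FF_p)^+$.

In the CM case, the determinant identifies $\Hg(\FF_p)/\Hg(\FF_p)^+$ with a product of cyclic groups, one for each $\fp$. If $q$ is the norm of $\fp$, this group has order $q-1$ when $\fp$ splits in $E$, and $q+1$ when it is inert. The element $s$ is trivial away from $\fp$. Frobenius permutes the $W_\sigma$ and shifts the digits cyclically. So $\det(s|W_i)$ is $\zeta^{1+q+q^2+\cdots}$ in the split case and $\zeta^{1-q+q^2-\cdots}$ in the inert case, the sums running over the powers of $q$ below $p^f$. These elements have orders $q-1$ and $q+1$. Hence the image of $G_K$ contains $\Hg(\FF_p)$.
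\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $N$ as above and use Lemma \ref{fibres}. The degree of $x'$ lies between $|G_Kv|/|\Aut(x)|$ and $|G_Kv|$, and $|\Aut(x)|\leq|\GL_{22}(\FF_3)|$.

(1) If $x\in\F_L^{nl}$, then $T_x\cap\NS(\overline X)$ is a non-zero definite lattice of rank at most $19$. Galois permutes its shortest vectors, and there are at most $25901$ of them \cite{OdS}. A shortest vector is primitive in $T_x$. A non-zero multiple of its reduction has square $a_\bullet$ for some $\bullet$, and gives the required point.

If $x\notin\F_L^{nl}$, then $T_x=T$. A point of degree at most $25901$ would give a non-zero vector of $T/pT$ fixed over an extension of $K_1$ of degree at most $c$. Over such an extension the $W_\sigma$ are irreducible and non-trivial, so this is impossible.

(2) Here \eqref{star} holds unless $\rank(L)=17$. So the image of $G_K$ contains $\Omega(T/pT)$. If $v^\perp$ contains a non-degenerate plane, then the stabilizer of $v$ contains reflections of both spinor norms. The orbits of $v$ under $\Omega$ and $\OO$ then coincide. Such a plane exists unless $m=3$ and $v$ is isotropic. In that case there are two $\Omega$-orbits.

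(3) We have $H^2(\overline X,\mu_p)=\NS(\overline X)/p\oplus T/p$, and a subgroup of bounded index of $G_K$ acts through $\Hg(\FF_p)$. This gives the upper bound.

For the lower bound we use Theorem \ref{image}(2). In the real case, $\Hg(\FF_p)^+$ has bounded index in $\Hg(\FF_p)$. In the CM case with $p$ good, the image contains $\Hg(\FF_p)$. In the CM case with $m\geq3$, each component of $v$ is orthogonal to a non-degenerate hermitian line. So the determinant is surjective on the stabilizer of $v$, and $\Hg(\FF_p)^+v=\Hg(\FF_p)v$.
\end{proof}

\subsection{The adelic image}

\begin{proof}[Proof of Theorem \ref{adelic}]
Call a quantity \emph{small} if it is at most $(2\Xi)^{O(1)}$. Write $T_p=T\otimes\Z_p$, and let $K_2=K_1(A[N^2])$, which has small degree. For $p\mid N$, the image $G_p$ of $G_{K_2}$ in $\SO(T_p)$ is a pro-$p$ group.

Since $E=\Q$, we have $R_0=C^+(T)$. Its discriminant is a fixed rational multiple of $\discr(T)^{2^{m-2}}$. Let $\widehat R$ be the closed subring of $R_0\otimes\hZ$ generated by $G_{K_2}$. Apply Proposition \ref{root} to the orders with completion $\widehat R+n(R_0\otimes\hZ)$, for all $n\geq1$. It shows that $|\discr(T)|$ and $\nu=[R_0\otimes\hZ:\widehat R]$ are small.

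\emph{Primes dividing $N$.} Put $e=1+\binom m2$. For $g\in G_{K_2}$, the element $p^{-2}\log g$ lies in the part of $C^+(T_p)$ of degree at most $2$, which has rank $e$. Choose $X_1,\dots,X_e$ among these elements spanning the same $\Z_p$-module as all of them. They generate an algebra containing the $p$-component of $\widehat R$. By Nakayama's lemma, this algebra is spanned by their monomials of length less than $\delta$. Let $Y_i\in\so(T_p)$ be the action of $X_i$ on $T_p$ by commutators, so that $\exp(p^2Y_i)\in G_p$.

Regard the coefficients of the quadratic form and of the $X_i$ as indeterminates over $\Z$. Let $\mathfrak a$ be the ideal of minors of size $\delta$ of the matrix of these monomials. Let $\mathfrak b$ be the ideal of minors of size $e-1$ of the matrix of Lie words of length at most $e$ in the $Y_i$.

Over $\overline\Q$, a proper subalgebra of $\so_m$ is either reducible, or irreducible and semisimple. Since $m\neq5$, Lemmas \ref{reducible} and \ref{irreducible} show that it does not generate $C^+$. So $\discr\cdot\mathfrak a$ vanishes on the zero set of $\mathfrak b$. By the Nullstellensatz, $c_2(\discr\cdot\mathfrak a)^{c_2}\subset\mathfrak b$ for an absolute integer $c_2\geq1$. Therefore the Lie words span a sublattice of $\so(T_p)$ of index $p^{a_p}$, where $\prod_{p\mid N}p^{a_p}$ divides $c_2(\discr(T)\nu)^{c_2}$.

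Put $b=a_p+3$. For a Lie word $w$ of length $l$, form the corresponding iterated commutator of the $\exp(p^bY_i)$, and raise it to the power $p^{b(e-l)}$. The result is $\exp(p^{be}Y_w)$, with $Y_w\equiv w(Y)\bmod p^{a_p+1}$. By Nakayama's lemma, the $Y_w$ span a lattice containing $p^{a_p}\so(T_p)$. Successive approximation now shows that $G_p$ contains the principal congruence subgroup of level $p^{be+a_p}$. The product of these levels over $p\mid N$ is small.

\emph{Primes not dividing $N$.} Let $\Omega(T_p)\subset\SO(T_p)$ be the spinor kernel. If $u\in\SO(T_p)$ has unipotent reduction $\bar u$, then $u^p\equiv1+p\log\bar u\bmod p^2$, because $p>2m$. These logarithms span $\so(T/pT)$. So a closed subgroup whose reduction contains $\Omega(T/pT)$ contains $\Omega(T_p)$. By Theorem \ref{image}, this applies to the image of $G_{K_1}$.

Let $\Pi$ be the set of primes $p\nmid N$ for which the image of $G_{K_2}$ does not contain $\Omega(T_p)$. The group $\Omega(T/pT)$ is generated by elements of order $p$, and $K_2/K_1$ is Galois. So each $p\in\Pi$ divides $[K_2:K_1]$, and the product of $\Pi$ is small. To avoid these primes altogether, we enlarge $N$ by $\Pi$ as follows. Put $N'=N\prod_{p\in\Pi}p$ and $K_3=K_1(A[N'^2])$. The preceding argument at the primes dividing $N$ applies equally to $N'$ and $K_3$. The image of $G_{K_3}$ in $\prod_{p\mid N'}\SO(T_p)$ is a product of pro-$p$ groups, so it has small index.

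Let $G$ be the adelic image of $G_{K_1}$, and let $G'$ and $G''$ be its projections to the primes dividing $N'$ and to the other primes. We have just seen that $G'$ has small index. The groups $\Omega(T_p)$ for $p\nmid N'$ are topologically perfect, and their simple quotients are non-isomorphic for distinct $p$. Goursat's lemma, applied to the commutator subgroup, shows that $G''\supset\prod_{p\nmid N'}\Omega(T_p)$. The spinor norm is cyclotomic, so $G''$ has index at most $[K_1:\Q]$ in $\prod_{p\nmid N'}\SO(T_p)$.

It remains to bound $[G'\times G'':G]$. Let $G_3$ be the adelic image of $G_{K_3}$, with projections $G_3'$ and $G_3''$. These have index at most $[K_3:K_1]$ in $G'$ and $G''$. By Goursat's lemma, $[G_3'\times G_3'':G_3]$ is the order of a common quotient $Q$ of $G_3'$ and $G_3''$.

The group $G_3''$ is open and normal in $G''$. Its commutator with $\prod_{p\nmid N'}\Omega(T_p)$ is topologically perfect: in each factor it is trivial, the whole group, or (for $m=4$) one of the two quasi-simple factors. Modulo this subgroup, $G_3''$ has exponent dividing $4$. As $G_3'$ is pronilpotent, $Q$ is thus a quotient of exponent dividing $4$ of a closed subgroup of $1+4\mathrm{M}_m(\Z_2)$. Such a subgroup has a bounded number of generators, and finitely generated groups of exponent $4$ are finite. So $|Q|$ is bounded, and $G_3$ has small index in $\SO(T\otimes\hZ)$.
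\end{proof}

\subsection{Final remarks}\label{final}
Condition \eqref{star} marks a real limit of the method. The irreducible subgroup $\SO_3\subset\SO_5$ spans the whole even Clifford algebra. For $m$ odd, $\mathbf G_m\cdot\SO_m$ and $\GL_m$ span the same algebra. Proposition \ref{root} cannot detect these subgroups, and we exclude them only at good primes.

\begin{question}
Does the first assertion of Theorem \ref{image}(2) hold at ramified primes and at primes of bad reduction when \eqref{star} fails?
\end{question}

We do not claim that the exponents $2$ and $7$ are optimal. Some power of $d$ is necessary, since adjoining a point of the fibre makes $p$ exceptional.

The dependence on the height should be removable, but we have not removed it. For elliptic curves, Turcas \cite{Tur} deduces a height-free bound from the Bombieri--Lang conjecture. He also reports the recent announcement by Alp\"oge of a proof of that conjecture and of an explicit height-free bound for elliptic curves. Nothing above relies on this announcement.

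\end{document}
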